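\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\tm}{\tilde m}
\newcommand{\tn}{\tilde n}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sm}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
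\numberwithin{equation}{section}

\title[Kloosterman sums of half-integral weight]{Uniform bounds for sums of half-integral weight Kloosterman sums: the exponent $7/32$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every admissible multiplier $\nu$ of weight $\pm\frac12$ and all $\tm,\tn>0$, we evaluate $\sum_{c\le X}S(m,n,c,\nu)/c$ with error $O((X^{1/6}+(\tm\tn)^{7/32})(\tm\tn X)^\ep)$. This lowers the exponent $143/588$ of Sun, and also the exponent $2/9$ obtained by Andersen and Duke in the Kohnen plus space. When the indices have large square factors the exponent drops to $1/6$. The main term contains an oscillating contribution from unary theta series, which shows that Sun's theorem and his form of the Linnik--Selberg conjecture need a correction.
\end{abstract}
\maketitle

\section{Introduction}

Let $\nu$ be a multiplier system of weight $k=\pm\frac12$ on $\Gamma_0(N)$. Define $\alpha_\nu\in[0,1)$ by $\nu(\sm1101)=e(-\alpha_\nu)$ and put $\tn=n-\alpha_\nu$. For $N\mid c$ the Kloosterman sum is
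\[
S(m,n,c,\nu)=\sum_{\substack{0\le a,d<c\\ \gamma=\sm abcd\in\Gamma_0(N)}}\overline\nu(\gamma)\,e\Big(\frac{\tm a+\tn d}{c}\Big).
\]
Goldfeld and Sarnak \cite{GS} found the asymptotic behaviour of $\sum_{c\le X}S(m,n,c,\nu)/c$ for fixed $m,n$. For the classical Kloosterman sums, Sarnak and Tsimerman \cite{ST} gave a bound uniform in $m,n>0$, which reads $(X^{1/6}+(mn)^{1/6})(mnX)^\ep$ under the Ramanujan conjecture. Uniform bounds in half-integral weight were proved for particular multipliers in \cite{AA,AhD,AD,AW}, and by Sun \cite{S1,S2} for the following class.

\begin{definition}\label{def}
The multiplier $\nu$ is admissible if the following hold.
\begin{enumerate}
\item There are positive integers $B,M$ and an even fundamental discriminant $D$ such that $f(z)\mapsto f(Bz)$ sends automorphic functions for $(\Gamma_0(N),\nu)$ to automorphic functions for $(\Gamma_0(M),\nu')$. Here $\nu'=(\frac{|D|}{\cdot})\nu_\theta^{2k}$ and $\nu_\theta$ is the theta multiplier.
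\item If $x>y>0$ and $x-y\gg x^{2/3}$, then
\[
\sum_{N\mid c\in[y,x]}\frac{|S(m,n,c,\nu)|}{c}\ll(\sqrt x-\sqrt y)(\tm\tn x)^\ep .
\]
\end{enumerate}
\end{definition}

We enlarge $M$ so that $8DBN\mid M$. Condition (1), which \cite{S2} states for eigenforms, then says that $\nu(\sm a{Bb}{c/B}d)=\nu'(\sm abcd)$ on $\Gamma_0(M)$. The theta and eta multipliers, their twists by $(\frac{|D|}\cdot)$, and the conjugates of these are admissible \cite[Proposition 5.1]{S1}. We write
\[
B\tn=t_nv_n^2\qquad\text{with $t_n$ square-free.}
\]

For $\tm,\tn>0$ the main theorem of \cite{S2} asserts that
\begin{equation}\label{E}
E(m,n;X):=\sum_{N\mid c\le X}\frac{S(m,n,c,\nu)}c-\sum_{r_j\in i(0,\frac14]}\tau_j(m,n)\frac{X^{2s_j-1}}{2s_j-1}
\end{equation}
is $O((X^{1/6}+A_u(m,n))(\tm\tn X)^\ep)$. The quantity $A_u(m,n)$ has size $(\tm\tn)^{143/588}$ when $(v_mv_n,M)=1$, and can be as large as $(\tm\tn)^{1/4}$ in general. The second sum runs over an orthonormal system of weight $k$ eigenforms with eigenvalues $\frac14+r_j^2=s_j(1-s_j)$, $s_j>\frac12$, and coefficients $\rho_j(n)$, and
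\begin{equation}\label{tau}
\tau_j(m,n)=2i^k\,\overline{\rho_j(m)}\rho_j(n)\,\pi^{1-2s_j}(4\tm\tn)^{1-s_j}\frac{\Gamma(s_j+\frac k2)\Gamma(2s_j-1)}{\Gamma(s_j-\frac k2)}.
\end{equation}
A better exponent is known in two special cases, both through Weyl-type subconvexity. For the plus space of level $4$, Andersen and Duke \cite[Theorem 1.3]{AD} have $(t_mt_n)^{2/9}(v_mv_n)^{1/3}$ in place of $A_u(m,n)$, provided $m,n$ are not both squares. Andersen and Wu \cite{AW} obtain the same exponents for the opposite-sign sums attached to the partition function.

To state our result, let $\kappa\in\{\frac12,\frac32\}$ be congruent to $k$ modulo $2$. A unary theta series of weight $\kappa$ is a series $\sum_{j\in\Z}\psi(j)j^{\kappa-1/2}e(\beta j^2z)$ with $\psi$ periodic and $\beta\in\Q_{>0}$. Let $\mathscr T$ be the space of forms in $M_\kappa(N,\nu)$ which are linear combinations of such series, and let $F=\sum c_F(n)e(\tn z)$ run over an orthonormal basis of $\mathscr T$. With $Y=4\pi\sqrt{\tm\tn}$, put
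\begin{equation}\label{Theta}
\Theta(m,n;X)=\frac{i^\kappa\,\Gamma(\kappa)}{\pi Y^{\kappa-1}}\sum_F\overline{c_F(m)}c_F(n)\int_0^XJ_{\kappa-1}\Big(\frac Yx\Big)\frac{dx}x .
\end{equation}

\begin{theorem}\label{main}
Let $\nu$ be an admissible multiplier of weight $k=\pm\frac12$ on $\Gamma_0(N)$. For $\tm,\tn>0$ and $X\ge1$,
\begin{multline*}
\sum_{N\mid c\le X}\frac{S(m,n,c,\nu)}c=\Theta(m,n;X)+\sum_{r_j\in i(0,\frac14)}\tau_j(m,n)\frac{X^{2s_j-1}}{2s_j-1}\\
+O_{N,\nu,\ep}\Big(\big(X^{\frac16}+A(m,n)\big)(\tm\tn X)^\ep\Big),
\end{multline*}
where
\[
A(m,n)=(\tm\tn)^{\frac16}+(t_mt_n)^{\frac5{24}}(v_mv_n)^{\frac7{64}}+(t_m+t_n)^{\frac5{32}}(\tm\tn)^{\frac1{16}}\ll(\tm\tn)^{\frac7{32}}.
\]
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item We have $\frac7{32}=0.21875$, against $\frac29=0.222\ldots$ and $\frac{143}{588}=0.243\ldots$. There is no loss at the primes dividing $M$, and no subconvexity bound is used.
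\item Since $A(m,n)\ll(\tm\tn)^{1/6}+(t_mt_n)^{5/32}(\tm\tn)^{1/16}$, we get $A(m,n)\ll(\tm\tn)^{1/6}$ whenever $t_mt_n\ll(\tm\tn)^{2/3}$. This is the exponent of Sarnak and Tsimerman, and the one that the method of \cite{AD} gives under the Lindel\"of hypothesis. We do not reach it for all $m,n$, and we do not improve the term $X^{1/6}$.
\item The sum over $r_j$ now omits $r_j=\frac i4$. Its place is taken by $\Theta$, and Corollary~\ref{false} shows that this change is necessary.
\end{itemize}
\end{remark}

The main new estimate is a mean square bound. In Section~\ref{s:back} we define normalized Fourier coefficients $a_f(n)$, which have size $1$ on average. We write $\cH_n(R)$ for the sum of $|a_f(n)|^2$ over holomorphic cusp forms of weight up to about $R$, and $\cM_n(R)$ for the sum and integral over Maass forms and Eisenstein series with spectral parameter up to about $R$. In $\cM_n^\circ(R)$ the theta series are omitted.

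\begin{theorem}\label{mean}
Let $\nu$ satisfy condition {\rm(1)} of Definition~\ref{def}. For $\tn>0$ and $R\ge1$,
\begin{align}
\cH_n(R)+\cM_n(R)&\ll\big(R^2+\tn^{\frac12}\big)(\tn R)^\ep,\label{mean1}\\
\cH_n(R)+v_n^{-\frac7{32}}\cM^\circ_n(R)&\ll\big(R^2+t_n^{\frac5{12}}R^{\frac13}\big)(\tn R)^\ep.\label{mean2}
\end{align}
\end{theorem}

The first bound is essentially known (see \cite[Theorem 4.1]{AD} and \cite[Proposition 8.1]{S1}). For square-free $B\tn$ the second saves a power over it in the whole range $R\le\tn^{1/4-\ep}$.

\subsection{Application}
In \cite{S2} it is conjectured that $E(m,n;X)\ll(\tm\tn X)^\ep$ whenever the Laplacian has no eigenvalue in $(\frac3{16},\frac14)$.

\begin{corollary}\label{false}
Let $(k,N,\nu,B)$ be $(\frac12,1,\nu_\eta,24)$ or $(-\frac12,64,\overline\nu_\theta,1)$. If $B\tn=w^2$ with $w$ a sufficiently large prime, then
\[
|E(n,n;4\pi\tn)|\gg\tn^{\frac12}.
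\]
Hence the conjecture just quoted is false, and with the main term in \eqref{E} no exponent of $\tm\tn$ below $\frac14$ is possible in either weight.
\end{corollary}

In particular the bound for \eqref{E} stated in \cite{S2} fails at these indices. The reason is that a theta series has $|a_f(n)|^2\asymp\tn^{1/2}$ there, which exceeds the coefficient bound used in that paper.

\subsection{The method}
Theorem~\ref{mean} starts from Iwaniec's argument \cite{Iw}, which was carried over to Maass forms by Duke \cite{Du} and underlies \cite{AhD,S1,S2}. One averages over auxiliary levels $qM$, evaluates the Sali\'e sums, and applies Cauchy's inequality. This leaves a two-variable sum of Kloosterman fractions with numerator $n(q_2-q_1)$, which Iwaniec completes in one variable. We use both variables, as Deshouillers and Iwaniec \cite{DI} do in other problems; see \cite{Pa} for recent work on bilinear forms with such fractions. The sum is a value of a Poincar\'e series on $\Gamma_0(q_1q_2)\backslash\SL_2(\R)$, and a Hecke operator removes the factor $q_2-q_1$ at no cost. Bounding such a value by Cauchy's inequality and a count of matrices is in the spirit of Grimmelt and Merikoski \cite{GM}.

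Sections~\ref{s:back} and~\ref{s:trace} set up the notation and the trace formula, and reduce Theorem~\ref{mean} to square-free indices. Section~\ref{s:test} treats the test functions and Section~\ref{s:frac} the Kloosterman fractions. Theorem~\ref{mean} is proved in Section~\ref{s:mean}, and Theorem~\ref{main} and its corollary in Section~\ref{s:main}. Implied constants may depend on $N,\nu,B,M$ and $\ep$, and the value of $\ep$ may change from line to line.

\section{Background}\label{s:back}

\subsection{Kloosterman sums}
We write $\tau(\cdot)$ for the divisor function. A bar in a fraction denotes the inverse modulo the denominator. For pairwise coprime $a,b,c$ we have
\begin{equation}\label{recip}
\frac{\overline{bc}}a+\frac{\overline{ac}}b+\frac{\overline{ab}}c\equiv\frac1{abc}\pmod1 .
\end{equation}
The classical Kloosterman sums satisfy Weil's bound $|S(m,n;c)|\le\tau(c)(m,n,c)^{1/2}c^{1/2}$.

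\begin{lemma}\label{salie}
Let $n\ge1$ and $M\mid c$, and write $c=c_0c_1$ with $c_0\mid(Mn)^\infty$ and $(c_1,Mn)=1$. Then
\[
\frac{S(n,n,c,\nu')}c\,e\Big(\pm\frac{2n}c\Big)=\frac{\omega_\pm(c_1)}{\sqrt{c_1}}\Big(\frac n{c_1}\Big)\sum_{\substack{ab=c_1\\(a,b)=1}}e\Big(\pm\frac{4n\,\overline{c_0a}}b\Big),
\]
where the functions $\omega_\pm$ depend on $n$ and $c_0$, have period $c_0$, and are bounded by $1$.
\end{lemma}

\begin{proof}
We have $\overline{\nu'}(\gamma)=(\frac{|D|}d)(\frac cd)\epsilon_d^{2k}$, where $\epsilon_d=1$ or $i$ according as $d\equiv1$ or $3\pmod 4$. By quadratic reciprocity this is $(\frac d{c_1})$ times a function of $d\bmod c_0$ and $c_1\bmod4$. The Chinese remainder theorem therefore splits $S(n,n,c,\nu')$ into two factors. The first is a sum modulo $c_0$, which is at most $c_0$ in modulus and depends on $c_1$ only modulo $c_0$. The second is the Sali\'e sum \cite[Lemma 12.4]{IK}
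\[
\sum_{d\bmod c_1}\Big(\frac d{c_1}\Big)e\Big(\frac{n\overline{c_0}(d+\bar d)}{c_1}\Big)=\epsilon_{c_1}\sqrt{c_1}\Big(\frac{nc_0}{c_1}\Big)\sum_{\substack{ab=c_1\\(a,b)=1}}e\Big(2n\Big(\frac{\overline{c_0a}}b-\frac{\overline{c_0b}}a\Big)\Big).
\]
By \eqref{recip} the last exponential is $e(4n\overline{c_0a}/b)\,e(2n\overline{c_1}/c_0)\,e(-2n/c)$. This gives the upper sign. For the lower sign, first interchange $a$ and $b$.
\end{proof}

\subsection{Maass forms and holomorphic cusp forms}
We regard $\nu$ as a multiplier of weight $\kappa$. Let $L^2_\kappa(N,\nu)$ be the corresponding Hilbert space, with measure $y^{-2}dx\,dy$. Let $L^\circ_\kappa(N,\nu)$ be the orthogonal complement in it of $y^{\kappa/2}\mathscr T$. We attach a parameter $\mu_f$, coefficients $a_f(n)$ for $\tn>0$, and a Bessel kernel $\cJ_f$ to two kinds of forms $f$.

\emph{The Maass spectrum.} This consists of an orthonormal basis of square-integrable eigenforms, and of the Eisenstein series $E_{\mathfrak a}(z,\frac12+ir)$ at the singular cusps. We choose the basis to contain one of $y^{\kappa/2}\mathscr T$. Suppose that $f$ has eigenvalue $\frac14+r^2$ and $n$-th Fourier term $\rho_f(n)W_{\kappa/2,ir}(4\pi\tn y)e(\tn x)$. Put $\mu=\mu_f=\pm2ir\in i\R\cup(0,\frac12]$ and
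\begin{align*}
a_f(n)&=2\Big(\tn\,\Gamma(\tfrac{1+\kappa+\mu}2)\Gamma(\tfrac{1+\kappa-\mu}2)\Big)^{\frac12}\rho_f(n),\\
\cJ_f(u)&=\frac{\cos\frac\pi2(\kappa-\mu)\,J_{-\mu}(u)-\cos\frac\pi2(\kappa+\mu)\,J_\mu(u)}{\sin\pi\mu},
\end{align*}
with the limit understood at $\mu=0$.

\emph{The holomorphic spectrum.} This consists of orthonormal bases of $S_\ell(N,\nu)$ for $\ell=\kappa+2l$, $l\ge1$. For $f=\sum c_f(n)e(\tn z)$ of weight $\ell$ put
\[
\mu_f=\ell-1,\qquad a_f(n)=2\big(\Gamma(\ell)(4\pi)^{-\ell}\tn^{1-\ell}\big)^{\frac12}c_f(n),\qquad\cJ_f=(-1)^lJ_{\ell-1}.
\]
A Maass form with $\mu_f=\frac12$ is $y^{\kappa/2}$ times a holomorphic form of weight $\kappa$. Its $a_f(n)$ and $\cJ_f$ are given by these formulas with $l=0$.

In all cases $\cJ_f$ is a real solution of Bessel's equation of order $\mu_f$. The standard asymptotic formula for $J_\mu$, which may be differentiated, gives
\begin{equation}\label{asym}
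\cJ_f(u)=\Big(\frac2{\pi u}\Big)^{\frac12}\cos\Big(u-\frac{\pi\kappa}2+\frac\pi4\Big)+O_f(u^{-\frac32})\qquad(u\to\infty).
\end{equation}
Let $df$ be the counting measure on the discrete parts and $dr/4\pi$ on each family of Eisenstein series. We define
\[
\cH_n(R)=\sum_{f\text{ holomorphic},\ \mu_f\le R}|a_f(n)|^2,\qquad\cM_n(R)=\int_{f\text{ Maass},\ |\mu_f|\le R}|a_f(n)|^2\,df,
\]
and we obtain $\cM_n^\circ(R)$ by omitting the basis of $y^{\kappa/2}\mathscr T$. When the pair $(N,\nu)$ is replaced by $(L,\nu')$ with $M\mid L$, we write $\cH_n(R;L)$ and so on.

\section{Trace formula}\label{s:trace}

Put $\phi^*(f)=\int_0^\infty\cJ_f(u)\phi(u)\,du/u$.

\begin{theorem}[Proskurin \cite{Pr}]\label{trace}
Let $\phi\in C^4[0,\infty)$ satisfy $\phi(0)=\phi'(0)=0$, and $\phi^{(j)}(u)\ll u^{-2-\ep}$ as $u\to\infty$ for $0\le j\le4$. If $\tm,\tn>0$, then
\[
\sum_{N\mid c}\frac{S(m,n,c,\nu)}c\,\phi\Big(\frac{4\pi\sqrt{\tm\tn}}c\Big)=i^\kappa\int\overline{a_f(m)}a_f(n)\,\phi^*(f)\,df,
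\]
where the integral covers both the Maass and the holomorphic spectrum.
\end{theorem}

This is the formula quoted in \cite[\S3]{S2}. Indeed, by the reflection formula the transform $\widehat\phi(r)$ there equals $i^\kappa\cosh(\pi r)\,\Gamma(\frac{1+\kappa}2+ir)\Gamma(\frac{1+\kappa}2-ir)\,\phi^*(f)$. We also use Petersson's formula, which for $\mu=\kappa+2l-1$, $l\ge1$, reads
\begin{equation}\label{pet}
\sum_{f\text{ of weight }\mu+1}|a_f(n)|^2=\frac\mu\pi+2\mu\, i^{-\kappa}(-1)^l\sum_{N\mid c}\frac{S(n,n,c,\nu)}cJ_\mu\Big(\frac{4\pi\tn}c\Big).
\end{equation}

\subsection{Properties of admissible multipliers}

\begin{proposition}\label{reduce}
Let $R\ge1$.
\begin{enumerate}
\item We have $\cH_n(R)\ll\cH_{B\tn}(R;M)$, and the same holds for $\cM$ and $\cM^\circ$.
\item For a prime $q\nmid M$ we have $\cH_n(R;M)\le(q+1)\cH_n(R;qM)$, and the same holds for $\cM$.
\item For $t$ square-free and $v\ge1$,
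\[
\cH_{tv^2}(R;M)\ll v^\ep\,\cH_t(R;M),\qquad\cM^\circ_{tv^2}(R;M)\ll v^{\frac7{32}+\ep}\cM^\circ_t(R;M).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with a comparison principle. For $\psi\in C_c^\infty(0,\infty)$ consider the functional
\[
\Lambda_n(g)=\sqrt{\tn}\int_0^\infty\!\!\int_0^1g(x+iy)\,e(-\tn x)\,\psi(4\pi\tn y)\,\frac{dx\,dy}y .
\]
On the spectral subspace of $L^2_\kappa$ belonging to a Borel set $I$, its squared norm is $\int_{\mu_f\in I}|a_f(n)|^2|\check\psi(\mu_f)|^2df$. Here $\check\psi$ is a Whittaker transform of $\psi$. It is continuous and independent of $n$ and of the group, and $\psi$ can be chosen so that it is non-zero at any given point. Suppose that a bounded operator $T$ between two such spaces intertwines the spectral projections, and that $\Lambda_{n'}\circ T=\Lambda_n$ for all $\psi$. Letting $I$ and $\psi$ vary, we find that $\cM_n(R)$ for the source is at most $\|T\|^2$ times $\cM_{n'}(R)$ for the target. The same holds for the spaces $L^\circ_\kappa$, and for the spaces $y^{\ell/2}S_\ell$ one weight at a time.

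For (1) take $Tg(z)=B^{-1/2}g(Bz)$. Its adjoint preserves the span of the unary theta series, because that span is stable under $\mathrm{GL}_2^+(\Q)$. So $T$ maps $L_\kappa^\circ$ into $L_\kappa^\circ$. For (2) take the inclusion, which has norm $\sqrt{q+1}$.

For (3) let $\mathscr V=L^\circ_\kappa(M,\nu')$ and $\vartheta=\frac7{64}$, or let $\mathscr V=y^{\ell/2}S_\ell(M,\nu')$ with $\ell\ge\frac52$ and $\vartheta=0$. Let $\cT_p$ be Shimura's operator $T(p^2)$ \cite{Sh} on $\mathscr V$, normalized so that
\[
\Lambda_n\circ\cT_p=\begin{cases}\Lambda_{p^2n}\pm(\frac np)p^{-1/2}\Lambda_n+\Lambda_{n/p^2},&p\nmid M,\\ \Lambda_{p^2n},&p\mid M.\end{cases}
\]
The sign does not depend on $n$, and $\Lambda_{n/p^2}=0$ unless $p^2\mid n$. In adelic terms, $\cT_p$ acts through the $p$-component of each genuine representation of the metaplectic cover of $\SL_2$ which occurs in $\mathscr V$.

We use the following known description of these components $\pi_p$. By Waldspurger \cite{W1,W2} (see also \cite[\S1]{GI}), every representation in the discrete spectrum, other than those generated by unary theta series, corresponds place by place to a cuspidal representation of $\mathrm{PGL}_2$. The latter is holomorphic when the former is. Moreover $\pi_p$ is either square-integrable, or a constituent of the representation unitarily induced from a character $\xi$, where $\xi\boxplus\xi^{-1}$ is the component on $\mathrm{PGL}_2$. The bounds of Kim--Sarnak \cite{KS} and Deligne \cite{De} give
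\[
p^{-\vartheta}\le|\xi(p)|\le p^\vartheta .
\]
They apply at every $p$, since a non-tempered component is a quadratic twist of an unramified one. In the continuous spectrum $\pi_p$ is induced from a unitary $\xi$.

Let $p\nmid M$. Then $\cT_p$ is self-adjoint and acts by the scalars $\pm(\xi(p)+\xi(p)^{-1})$. If $p^2\nmid n$, the recursion gives $\Lambda_{np^{2j}}=\Lambda_n\circ T$ with
\[
T=\mathrm U_j(\cT_p/2)\mp\Big(\frac np\Big)p^{-\frac12}\,\mathrm U_{j-1}(\cT_p/2),\qquad\|T\|\le2(j+1)p^{j\vartheta},
\]
where $\mathrm U_j$ is the Chebyshev polynomial of the second kind.

Let $p\mid M$. We claim that $\|\cT_p^j\|\ll(j+1)^{C}p^{j\vartheta}$ with $C=C(M)$. Since
\[
\cT_p^jg(z)=p^{-j}\sum_{b\bmod p^{2j}}g\Big(\frac{z+b}{p^{2j}}\Big),
\]
the number $|\langle\cT_p^jg,g'\rangle|$ is $p^j$ times the modulus of a matrix coefficient at $\mathrm{diag}(p^j,p^{-j})$. It suffices to prove the claim, uniformly, on the vectors of level $M$ in each $\pi_p$.

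If $\pi_p$ is square-integrable, embed it in the regular representation. The absolute values of our vectors are functions in $L^2(\SL_2(\Q_p))$ invariant under a fixed compact open subgroup. By \cite[Theorem 2]{CHH} the matrix coefficient of two unit vectors is therefore $\ll(j+1)p^{-j}$, as required.

In the induced case, the vectors of level $M$ form a space of dimension at most $[\SL_2(\Z):\Gamma_0(M)]$, on which $\|\cT_p\|\le p$. Every matrix coefficient is dominated by a multiple of the spherical function of $\SL_2(\Q_p)$ attached to $|\xi|$, which is $O((j+1)p^{-j+j\vartheta})$. So $\cT_p$ has spectral radius at most $p^\vartheta$. Writing it as a triangular matrix in an orthonormal basis proves the claim.

Multiplying over $p\mid v$, we get $\Lambda_{tv^2}=\Lambda_t\circ T$ with $\|T\|\ll v^{\vartheta+\ep}$. This proves (3).
\end{proof}

\section{Bounds on \texorpdfstring{$\phi^*$}{the Bessel transforms}}\label{s:test}

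Let $Y\gg1$ and $10\le X_0\le X/4$. Choose a smooth function $w:(0,\infty)\to[0,1]$ which equals $1$ on $[2X_0,X]$ and vanishes outside $[X_0,X+X^{2/3}]$, and put
\begin{equation}\label{phi}
\phi(u)=w(Y/u).
\end{equation}
Until the end of the next proof, primes denote derivatives with respect to $s=\log u$. We choose $w$ so that $\int|\phi'|\,ds\ll1$ and $\int|\phi''|\,ds\ll X^{1/3}$. Bounds of the following kind appear in \cite{ST,AD}. We include a short proof.

\begin{lemma}\label{transform}
Let $\phi$ be as in \eqref{phi}.
\begin{enumerate}
\item If $f$ is holomorphic, then $\phi^*(f)\ll\mu_f^{-1}\log X$. If also $\mu_f\ge3Y/X_0$, then $\phi^*(f)\ll2^{-\mu_f}$.
\item If $\mu_f\in i\R$ and $R=1+|\mu_f|$, then $\phi^*(f)\ll R^{-3/2}\min(1,X^{1/3}/R)\log^2X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=\mu_f$. (1) The integral
\[
\int_0^\infty J_\mu(u)u^{it}\frac{du}u=2^{it-1}\frac{\Gamma(\frac{\mu+it}2)}{\Gamma(\frac{\mu-it}2+1)}
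\]
has modulus $|\mu-it|^{-1}$. The Mellin transform of $\phi$ at $it$ is $\ll\min(\log X,|t|^{-1},X^{1/3}t^{-2})$. Mellin inversion gives the first bound. The second follows from $|J_\mu(u)|\le(eu/2\mu)^\mu$.

(2) The function $y=\cJ_f$ satisfies $y''+\Omega^2y=0$ with $\Omega=(u^2+|\mu|^2)^{1/2}$. Put $\beta=\Omega'/\Omega^2=u^2/\Omega^3$ and
\[
\mathcal E=\Omega y^2+\Omega^{-1}y'^2+\beta yy',\qquad\text{so that}\qquad\mathcal E'=\beta'yy'.
\]
Where $\Omega\ge1$, the function $\beta$ lies in $[0,1]$ and has total variation at most $2$. There $\mathcal E\ge\frac12(\Omega y^2+\Omega^{-1}y'^2)\ge|yy'|$. Since $\mathcal E\to2/\pi$ at infinity by \eqref{asym}, Gronwall's inequality gives $y\ll\Omega^{-1/2}$ and $y'\ll\Omega^{1/2}$ for $\Omega\ge1$. For $|\mu|\ge1$ the claim now follows from
\[
\phi^*(f)=\int(\phi\,\Omega^{-2})'y'\,ds=-\int(\phi\,\Omega^{-2})''y\,ds .
\]
For $|\mu|\le1$, note that $y'^2+\Omega^2y^2$ increases with $s$. Hence $y'\ll1$ and $y\ll1+|\log u|$ for $u\le1$, and a trivial estimate suffices.
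\end{proof}

\subsection{Special test functions}
For $R\ge1$ put
\[
\delta(u)=\min(u,\,1,\,R^2/u).
\]
We say that $\phi$ is of class $\cC(R)$ if
\[
\phi(u)=e^{iu}W_+(u)+e^{-iu}W_-(u),\qquad u^jW_\pm^{(j)}(u)\ll_j\sqrt u\,\delta(u)\quad(j\ge0),
\]
with constants independent of $R$. For $M\mid L$ write
\[
\Sigma_L(\phi)=\sum_{L\mid c}\frac{S(n,n,c,\nu')}c\,\phi\Big(\frac{4\pi n}c\Big).
\]

\begin{proposition}\label{positive}
For each $R\ge1$ there are $\phi_1,\phi_2$ of class $\cC(R)$ such that, uniformly in $n\ge1$ and in $L$,
\[
\cH_n(R;L)+\cM_n(R;L)\ll R^\ep\big(R^2+|\Sigma_L(\phi_1)|+|\Sigma_L(\phi_2)|\big).
\]
\end{proposition}

\begin{proof}
\emph{A Neumann series.} Fix $\alpha_0\in\frac12+\Z$ with $\alpha_0\ge\frac32$. We show that
\[
\Phi_R(u)=\sum_{\alpha=\alpha_0+2l,\ l\ge0}(-1)^l\alpha\,e^{-\alpha/R}J_\alpha(u)
\]
is of class $\cC(R)$. By a partition of unity we may treat $u\le2$ and $u\ge1$ separately. For $u\le2$ the power series gives $u^j\Phi_R^{(j)}(u)\ll u^{\alpha_0}$. For $u\ge1$ any single $J_\alpha$ has the required form. Up to a bounded number of such terms, $\Phi_R$ is a bounded linear combination of the two series
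\[
\sum_{j\ge0}(2j+1)(ix)^jJ_{j+\frac12}(u)=\sqrt{\frac u{2\pi}}\int_{-1}^1\frac{(1-x^2)\,e^{iuz}}{(1-2xz+x^2)^{3/2}}\,dz,\qquad x=\pm e^{-1/R}.
\]
This identity follows from $i^jJ_{j+1/2}(u)=\sqrt{u/2\pi}\int_{-1}^1e^{iuz}P_j(z)\,dz$ and the generating function of the Legendre polynomials. Move the path to the rays $z=\pm1+is$, $s\ge0$. We get two terms
\[
e^{\pm iu}\sqrt u\int_0^\infty e^{-us}K_\pm(s)\,ds,\qquad K_\pm(s)\ll R^{-1}(R^{-2}+s)^{-\frac32}.
\]
Since $\int|K_\pm|\ll1$, $K_\pm\ll R^2$ and $u^j\partial_u^je^{-us}\ll e^{-us/2}$, the claim follows.

\emph{The holomorphic spectrum.} Take $\alpha_0=\kappa+1$ and $\phi_1=\sum_{j\ge0}2^{-6j}\Phi_{2^jR}$, which is of class $\cC(R)$. As $(1+\mu/R)^{-6}\ll\sum_j2^{-6j}e^{-\mu/(2^jR)}$, formula \eqref{pet} gives
\begin{equation}\label{holo}
\sum_{f\text{ holomorphic}}\Big(1+\frac{\mu_f}R\Big)^{-6}|a_f(n)|^2\ll R^2+|\Sigma_L(\phi_1)|.
\end{equation}

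\emph{The Maass spectrum.} We average test functions $u^{-2}J_\alpha(u)$ of the type used in \cite{BHM}. For $\alpha=\kappa+2l$ put $\tilde J_\alpha=(-1)^lJ_\alpha$. Let $g(\alpha)=\alpha^4e^{-\alpha/R}$ if $l\ge3$ and $g(\alpha)=0$ otherwise, and set
\[
\phi_2(u)=-u^{-2}\sum_\alpha\alpha\,g(\alpha)\tilde J_\alpha(u).
\]
Then $\phi_2=u^{-2}\mathcal D^2\Phi_R$ with $\alpha_0=\kappa+6$ and $\mathcal D=u^2\partial_u^2+u\partial_u+u^2$. For $u\ge1$ the identity
\[
\mathcal D(e^{\pm iu}W)=e^{\pm iu}\big(u^2W''+uW'\pm2iu^2W'\pm iuW\big)
\]
shows that each application of $\mathcal D$ costs a factor $u$. With the power series for small $u$, this shows that $\phi_2$ is of class $\cC(R)$. It also satisfies the hypotheses of Theorem~\ref{trace}, by the uniform bound $J_\alpha(u)\ll u^{-1/3}$ \cite{La} and $2J_\alpha'=J_{\alpha-1}-J_{\alpha+1}$.

Bessel's equation and \eqref{asym} give, for $\alpha>\frac12$,
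\[
(\alpha^2-\mu_f^2)\int_0^\infty\tilde J_\alpha\,\cJ_f\,\frac{du}u=\lim_{u\to\infty}u\big(\tilde J_\alpha'\cJ_f-\tilde J_\alpha\cJ_f'\big)=\frac2\pi .
\]
The recurrence for $J_\alpha$ gives
\[
-\frac\alpha{u^2}\tilde J_\alpha=\frac{\tilde J_{\alpha-2}-\tilde J_\alpha}{4(\alpha-1)}-\frac{\tilde J_\alpha-\tilde J_{\alpha+2}}{4(\alpha+1)}.
\]
Hence, with $\mu=\mu_f$,
\begin{equation}\label{h}
\phi_2^*(f)=\frac{16}\pi\sum_\alpha\frac{\alpha\,g(\alpha)}{((\alpha-2)^2-\mu^2)(\alpha^2-\mu^2)((\alpha+2)^2-\mu^2)}=\frac2\pi\sum_{\alpha\ge\kappa+4}\frac{b_\alpha}{\alpha^2-\mu^2},
\end{equation}
where
\[
b_\alpha=\frac{g(\alpha+2)-g(\alpha)}{4(\alpha+1)}-\frac{g(\alpha)-g(\alpha-2)}{4(\alpha-1)}\ll\alpha\,e^{-\alpha/2R}.
\]
On the Maass spectrum $\mu^2\le\frac14$. So the first sum in \eqref{h} has positive terms, and those with $\alpha\asymp R$ give $\phi_2^*(f)\gg1$ for $|\mu|\le R$.

On the holomorphic spectrum $\alpha-\mu$ is an odd integer, so the second sum is $O(\log2R)$. Splitting the first sum at $\alpha=\mu/2$ gives the further bound $R^6\mu^{-6}+R^6e^{-\mu/4R}$, which we use for $\mu>R^{1+\ep}$. Together these give $\phi_2^*(f)\ll R^\ep(1+\mu/R)^{-6}$. The proposition now follows from Theorem~\ref{trace} and \eqref{holo}.
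\end{proof}

\section{A sum of Kloosterman fractions}\label{s:frac}

Let $X_1,X_2\ge\frac12$. We call a function $g$ \emph{flat} if it is supported in $[X_1,4X_1]\times[X_2,4X_2]$ and $\partial_x^i\partial_y^jg\ll_{i,j}X_1^{-i}X_2^{-j}$.

\begin{proposition}\label{frac}
Let $n,\Delta,L$ be positive integers with $(n\Delta,L)=1$ and $\Delta\le L$, and let $(r,s)$ be $(1,L)$ or $(L,1)$. Put
\[
U=\frac{n\Delta}{LX_1X_2},\qquad V=1+U,\qquad Z=8nLX_1X_2 .
\]
If $g$ is flat, then
\[
\cK:=\sum_{(rx,sy)=1}g(x,y)\,e\Big(n\Delta\frac{\overline{rx}}{sy}\Big)\ll Z^\ep\bigg(\frac{X_1}s+\frac{X_2}{rV}+\sqrt{X_1X_2}\,\Big(LV+\sqrt{\frac{nV}U}\,\Big)^{\frac12}\bigg).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: unbalanced ranges.} If $X_1\ge Z^\ep sX_2$, apply Poisson summation in $x$ modulo $sy$. The non-zero frequencies are negligible. The zero frequency is a Ramanujan sum, of modulus at most $(y,n\Delta)$. So $\cK\ll Z^\ep X_1/s$.

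If $X_2\ge Z^\ep rVX_1$, write the exponential as $e(-n\Delta\,\overline{sy}/rx)\,e(n\Delta/Lxy)$ and apply Poisson summation in $y$ modulo $rx$. Again only the zero frequency matters, and its integral is $O(X_2/V)$ by partial integration. So $\cK\ll Z^\ep X_2/rV$. From now on we assume that
\begin{equation}\label{bal}
\frac{X_1}{sX_2}\le Z^\ep,\qquad\frac{X_2}{rVX_1}\le Z^\ep .
\end{equation}

\emph{Step 2: a Poincar\'e series.} Let $G=\SL_2(\R)$ and $\Gamma=\Gamma_0(L)$, and let $\Gamma_\infty$ be generated by $\sm1101$. For $F\in C_c^\infty((0,\infty)^2)$, $h\ge1$ and $\sigma=\sm abcd\in G$ define
\[
\varphi_h(\sigma)=\frac1{\sqrt h}\,e\Big(\frac{ha}c\Big)F\Big(c\sqrt{U/h},\,d\sqrt{U/h}\Big),\qquad\cQ_h(\sigma;F)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\varphi_h(\gamma\sigma).
\]
With $F_0(\xi,\zeta)=g(X_1\zeta,X_2\xi)$ we have
\begin{equation}\label{value}
\cK=\sqrt{n\Delta}\;\cQ_{n\Delta}(\sigma_0;F_0).
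\end{equation}
If $(r,s)=(1,L)$, this holds with $\sigma_0=\sm\lambda00{1/\lambda}$ and $\lambda^2=X_1/LX_2$, the bottom row of $\gamma$ being $(Ly,x)$. If $(r,s)=(L,1)$, it holds with $\sigma_0=\sm0{-\lambda}{1/\lambda}0$ and $\lambda^2=X_2/LX_1$, the bottom row being $(-Lx,y)$. Below, $F$ is any function supported in $[1,4]^2$ with bounded derivatives.

\emph{Step 3: the norm.} We claim that for $h\mid n$ the norm in $L^2(\Gamma\backslash G)$ satisfies
\begin{equation}\label{norm}
\|\cQ_h\|^2\ll\frac{Z^\ep}U\Big(1+\frac{\sqrt n}{L\sqrt{UV}}\Big).
\end{equation}
Put $K=h/U$ and $F_K(c,d)=F(c/\sqrt K,d/\sqrt K)$. In the coordinates $(z,c,d)$, $z=a/c$, the Haar measure is $dz\,dc\,dd$. Let $\gamma=\sm{a'}{b'}{c'}{d'}$ with $c'\ne0$, and put $y=c'z+d'$. Then $\gamma\sigma$ has bottom row $(cy,\,dy-c'/c)$, and
\[
\gamma z-z=\frac{a'+d'}{c'}-\frac{y+y^{-1}}{c'} .
\]
Unfolding therefore gives
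\begin{multline*}
h\|\cQ_h\|^2=O(K)+\sum_{\substack{c'\ne0\\L\mid c'}}\frac{S(h,h;|c'|)}{|c'|}\\
\times\iiint e\Big(-\frac h{c'}\big(y+y^{-1}\big)\Big)F_K\Big(cy,\,dy-\frac{c'}c\Big)\overline{F_K(c,d)}\;dy\,dc\,dd .
\end{multline*}
On the support we have $y\asymp1$ and $c'\ll K$. By the second derivative test in $y$, the integral is $\ll K\min(1,|c'/h|^{1/2})$. By Weil's bound and $(h,L)=1$, the sum over $c'$ is $\ll Z^\ep KL^{-1}\min(K^{1/2},Kh^{-1/2})$. This proves \eqref{norm}.

\emph{Step 4: Hecke operators.} For $(\ell,L)=1$ let $\mathscr M_\ell$ be the set of integer matrices of determinant $\ell$ whose lower left entry is divisible by $L$. The operators
\[
T_\ell\psi(\sigma)=\ell^{-\frac12}\sum_{\gamma\in\Gamma\backslash\mathscr M_\ell}\psi(\ell^{-\frac12}\gamma\sigma)
\]
are self-adjoint on $L^2(\Gamma\backslash G)$ and satisfy $T_\ell^2=\sum_{j\mid\ell}T_{j^2}$. The set $\Gamma_\infty\backslash\mathscr M_\ell$ is represented by $\sm{\ell/j}b0j\gamma$ with $j\mid\ell$, $b\bmod j$ and $\gamma\in\Gamma_\infty\backslash\Gamma$. Summing over $b$, we find $T_\ell\cQ_h=\sum_{j\mid(h,\ell)}\cQ_{h\ell/j^2}$, with the same $F$ throughout. M\"obius inversion gives
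\begin{equation}\label{mob}
|\cQ_{n\Delta}|\le\sum_{j\mid(n,\Delta)}|T_{\Delta/j}\cQ_{n/j}|\le\sum_{j\mid(n,\Delta)}T_{\Delta/j}|\cQ_{n/j}| .
\end{equation}

\emph{Step 5: from a value to an integral.} Let $E_+=\sm0100$, $H=\sm100{-1}$ and $E_-=\sm0010$. Differentiating $\cQ_h(\sigma;F)$ on the right in these directions replaces $F(\xi,\zeta)$ by
\[
\xi\partial_\zeta F,\qquad(\xi\partial_\xi-\zeta\partial_\zeta)F,\qquad\zeta\partial_\xi F-2\pi iU\xi^{-2}F
\]
respectively. So $E_+$, $H$ and $V^{-1}E_-$ preserve our class of functions $F$. Let
\[
\Omega=\big\{\exp(p_1V^{-1}E_-)\exp(p_2H)\exp(p_3E_+):\ 0\le p_1,p_2,p_3\le\tfrac1{10}\big\},
\]
a set of measure $\asymp1/V$. Each $\partial/\partial p_i$ is a combination of these three derivations, with coefficients that are bounded together with their derivatives. Sobolev's inequality in $(p_1,p_2,p_3)$ bounds $|\cQ_{n\Delta}(\sigma_0;F_0)|$ by a constant times a bounded number of expressions
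\[
V\int_{\sigma_0\Omega}|\cQ_{n\Delta}(\sigma;F)|\,d\sigma=V\big\langle|\cQ_{n\Delta}|,\chi\big\rangle,\qquad\chi(\sigma)=\sum_{\gamma\in\Gamma}\mathbf 1_{\sigma_0\Omega}(\gamma\sigma).
\]
By \eqref{mob} and Cauchy's inequality, each of these is at most
\begin{equation}\label{cs}
V\sum_{j\mid(n,\Delta)}\|\cQ_{n/j}\|\,\|T_{\Delta/j}\chi\| .
\end{equation}

\emph{Step 6: counting matrices.} For $\ell\mid\Delta$, unfolding gives
\[
\|T_\ell\chi\|^2=\sum_{j\mid\ell}\langle T_{j^2}\chi,\chi\rangle\ll\frac1V\sum_{j\mid\ell}\frac1j\,\#\big\{\gamma\in\mathscr M_{j^2}:\ j^{-1}\gamma\in\sigma_0\Omega\Omega^{-1}\sigma_0^{-1}\big\}.
\]
The matrices in $\Omega\Omega^{-1}$ have diagonal entries $\asymp1$, upper right entry $O(1)$ and lower left entry $O(1/V)$. After conjugation by $\sigma_0$ the diagonal entries are still $\asymp1$. The upper right and lower left entries are $O(\beta)$ and $O(\beta')$, where $(\beta,\beta')$ is $(\lambda^2,\lambda^{-2}V^{-1})$ in the first case of Step 2 and $(\lambda^2V^{-1},\lambda^{-2})$ in the second. In both cases $\beta\beta'\le1$, and $\beta$, $\beta'/L$ are the two quantities in \eqref{bal}. Since $j\le L$, the off-diagonal entries of $\gamma$ can be chosen in
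\[
\ll(1+j\beta)(1+j\beta'/L)\ll jZ^\ep+j^2/L\ll jZ^\ep
\]
ways. They determine the product of the diagonal entries, which is non-zero. By the divisor bound, $\|T_\ell\chi\|^2\ll Z^\ep/V$.

We insert this and \eqref{norm} into \eqref{cs} and \eqref{value}. As $n\Delta/U=LX_1X_2$, we obtain
\[
|\cK|^2\ll Z^\ep LX_1X_2V\Big(1+\frac{\sqrt n}{L\sqrt{UV}}\Big),
\]
which is the required bound.
\end{proof}

\section{Proof of Theorem~\ref{mean}}\label{s:mean}

Let $\phi$ be of class $\cC(R)$ and $u=4\pi n/c$, so that $e^{iu}=e(2n/c)$. By Lemma~\ref{salie},
\begin{equation}\label{triv}
\frac{S(n,n,c,\nu')}c\,\phi(u)\ll\sqrt{\frac n{c_0}}\;\frac{\tau(c_1)}{c_1}\,\delta(u).
\end{equation}
We have $\delta(u)\ll\min(1,n/c_1)$ and $\sum_{c_0\mid(Mn)^\infty}c_0^{-\ep}\ll n^\ep$. Hence $\Sigma_M(\phi)\ll n^{1/2+\ep}$, and \eqref{mean1} follows from Propositions~\ref{positive} and~\ref{reduce}(1). For \eqref{mean2} we average over the level.

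\begin{proposition}\label{key}
Let $n$ be square-free, and let $R\ge1$ and $P\ge2$ satisfy $P^3R^2\le\sqrt n$. Let $\cP$ be the set of primes $q\in(P,2P]$ with $q\nmid Mn$. If $\phi$ is of class $\cC(R)$, then
\[
\sum_{q\in\cP}|\Sigma_{qM}(\phi)|\ll n^{\frac12+\ep}P^{-\frac12}.
\]
\end{proposition}

We first deduce \eqref{mean2}. By parts (1) and (3) of Proposition~\ref{reduce}, it is enough to show for square-free $n$ that
\[
\cH_n(R;M)+\cM_n(R;M)\ll\big(R^2+n^{\frac5{12}}R^{\frac13}\big)(nR)^\ep .
\]
Put $P=(n/R^4)^{1/6}$, so that $P^3R^2=\sqrt n$ and $\sqrt{n/P}=n^{5/12}R^{1/3}$. If $P\le n^\ep$, or if $n$ is bounded, the claim follows from the bound $(R^2+n^{1/2})(nR)^\ep$ just proved. Otherwise $\#\cP\gg P/\log P$. Averaging Proposition~\ref{reduce}(2) over $q\in\cP$, and applying Propositions~\ref{positive} and~\ref{key}, gives the bound $(PR^2+\sqrt{n/P})\,n^\ep$. The second term dominates, which proves \eqref{mean2}.

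\begin{proof}[Proof of Proposition~\ref{key}]
Write the sum as $\sum_q\gamma_q\Sigma_{qM}(\phi)$ with $|\gamma_q|=1$, and insert Lemma~\ref{salie}. We treat the part coming from $W_+$, since the other has the same form after conjugation. Note that $q\mid c_1$. By \eqref{triv}, with a further factor $\tau(c_1)$ for the choice of $q$, the terms with $c_0>P$ are acceptable. There are $O(n^\ep)$ values $c_0\le P$, and we fix one of them.

Put $n_1=n/(n,c_0)$. This number is odd, square-free, prime to $c_0$ and larger than $1$. As $8\mid c_0$, quadratic reciprocity allows us to write
\[
\mathbf 1_{(c_1,Mn)=1}\,\omega_+(c_1)\Big(\frac n{c_1}\Big)=\omega(c_1)\Big(\frac{c_1}{n_1}\Big),
\]
where $\omega$ has period $c_0$, is bounded by $1$ and is supported on integers prime to $c_0$. The prime $q$ divides exactly one of $a$ and $b$. We distinguish
\[
\text{case I: }(a,b)=(x,qy),\qquad\text{case II: }(a,b)=(qx,y).
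\]
Let $\mathcal E_q(x,y)=e(4n\overline{c_0a}/b)$ if $a,b,c_0$ are pairwise coprime, and $\mathcal E_q(x,y)=0$ otherwise. In case I, \eqref{recip} gives
\begin{equation}\label{flip}
\mathcal E_q(x,y)=e\Big(-\frac{4n\,\overline{xyq}}{c_0}\Big)\,e\Big(-\frac{4n\,\overline{c_0yq}}x\Big)\,e\Big(\frac{4n}{c_0xyq}\Big).
\end{equation}

Apply a smooth dyadic partition of unity to $x$ and $y$. For the piece with $x\asymp X_1$ and $y\asymp X_2$ put
\[
U=\frac n{c_0X_1X_2P},\qquad V=1+U,\qquad\delta=\delta(U).
\]
Then $\delta\le1$ and $\delta V\le2R^2$. The piece equals $\sqrt{n/c_0}\;\delta\,T$, where
\[
T=\frac1{X_1X_2P}\sum_{q\in\cP}\gamma_q\sum_{x,y}\omega(xyq)\Big(\frac{xyq}{n_1}\Big)g_q(x,y)\,\mathcal E_q(x,y)
\]
and the functions $g_q$ are flat, uniformly in $q$. Since $T\ll1$ and $\delta\le U$, the pieces with $U\le P^{-1/2}$ are acceptable in total. There are $O(\log^2n)$ other pieces, and it remains to show for each of them that
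\begin{equation}\label{goal}
\delta\,T\ll n^\ep\sqrt{c_0/P}.
\end{equation}

\emph{Case II with $c_0X_2\le P$.} Fix $q$ and $y$. Apart from $g_q$, the summand is a product of three functions of $x$, with pairwise coprime periods $c_0$, $n_1$ and $y$. Its complete sums against additive characters are at most $c_0\sqrt{n_1}\,\tau(y)\sqrt y$, by the bounds for Gauss and Kloosterman sums. Its mean is zero because $n_1>1$. By completion and partial summation, the sum over $x$ is $\ll n^\ep c_0\sqrt{nX_2}$. Using $X_1^{-1}=c_0X_2PU/n$, we get
\[
\delta\,T\ll n^\ep\sqrt{c_0}\,(c_0X_2)^{\frac32}\frac{P\,\delta U}{\sqrt n}\ll n^\ep\sqrt{c_0}\,\frac{P^{5/2}R^2}{\sqrt n},
\]
which implies \eqref{goal}.

\emph{Case I with $c_0X_1V\le P$.} We use \eqref{flip} and sum over $y$ in the same way. The last factor in \eqref{flip} costs a factor $V$ in the partial summation. So $(c_0X_2)^{3/2}$ is replaced by $V(c_0X_1)^{3/2}\le P^{3/2}$, and \eqref{goal} follows again.

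\emph{The remaining ranges.} Split $\cP$ into residue classes $\varrho$ modulo $c_0$ and apply Cauchy's inequality in $(\varrho,x,y)$. With $\gamma_q'=\gamma_q(\frac q{n_1})$,
\begin{equation}\label{cauchy}
|T|^2\ll\frac{c_0}{X_1X_2P^2}\sum_{\varrho\bmod c_0}\ \sum_{\substack{(x,y)=1\\(xy,c_0)=1}}\Big|\sum_{q\equiv\varrho}\gamma_q'\,g_q(x,y)\,\mathcal E_q(x,y)\Big|^2 .
\end{equation}
To remove the condition $(xy,c_0)=1$, define for all coprime $x,y$
\[
\mathcal E_q'=\mathbf 1_{q\nmid x}\,e\Big(-\frac{4n\,y^*\bar q}{c_0x}+\frac{4n}{c_0xyq}\Big)\ \text{ in case I},\qquad\mathcal E_q'=\mathbf 1_{q\nmid y}\,e\Big(\frac{4n\,x^*\bar q}{c_0y}\Big)\ \text{ in case II}.
\]
Here $y^*$ and $x^*$ are fixed integers inverse to $y$ modulo $x$ and to $x$ modulo $y$. If $q_2-q_1=c_0\Delta$, then $\bar q_1-\bar q_2\equiv c_0\Delta\,\overline{q_1q_2}$, and so
\[
\mathcal E'_{q_1}\overline{\mathcal E'_{q_2}}=\mathbf 1_{(rx,sy)=1}\,e\Big(4n\Delta\frac{\overline{rx}}{sy}\Big),\qquad(r,s)=\begin{cases}(1,q_1q_2)&\text{in case I},\\(q_1q_2,1)&\text{in case II}.\end{cases}
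\]
When $(xy,c_0)=1$ the same formula holds for $\mathcal E_{q_1}\overline{\mathcal E_{q_2}}$; in case I this follows from \eqref{flip}. We may thus replace $\mathcal E_q$ by $\mathcal E_q'$ in \eqref{cauchy}, and then drop the condition $(xy,c_0)=1$ by positivity.

Now expand the square. The terms $q_1=q_2$ contribute $O(c_0/P)$. For the others $0<|\Delta|<P/c_0$, so $(4n\Delta,q_1q_2)=1$. Proposition~\ref{frac} applies with $4n$, $|\Delta|$ and $L=q_1q_2$, after conjugation if $\Delta<0$. Its parameters are $U'\asymp Uc_0|\Delta|/P$ and $V'=1+U'\ll V$, and
\[
\frac{c_0}P\sum_\Delta\frac1{V'}\ll\frac{\log P}V,\qquad\frac{c_0}P\sum_\Delta\Big(\frac{V'}{U'}\Big)^{\frac14}\ll\Big(\frac VU\Big)^{\frac14}.
\]
The first two terms of Proposition~\ref{frac} therefore contribute to $|T|^2$ at most $n^\ep(P^{-2}+1/X_1V)$ in case I, and $n^\ep(1/X_2+P^{-2})$ in case II. In the present ranges both are $\ll n^\ep c_0/P$. The third term contributes to $\delta^2|T|^2$
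\[
\ll n^\ep\delta^2\Big(\frac{c_0PU}n\Big)^{\frac12}\Big(PV^{\frac12}+\Big(\frac{nV}U\Big)^{\frac14}\Big)\ll n^\ep\sqrt{c_0}\,\Big(\frac{P^{3/2}R^2}{n^{1/2}}+\frac{P^{1/2}R}{n^{1/4}}\Big)\ll\frac{n^\ep\sqrt{c_0}}P,
\]
because $P^3R^2\le\sqrt n$. This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{false}}\label{s:main}

Write $A=A(m,n)$, $Y=4\pi\sqrt{\tm\tn}$ and $\lambda_n=t_n^{5/24}v_n^{7/64}$. Put $X_0=\max(10,A^2)$, so that $X_0\asymp A^2$ and $X_0\ll Y$. In this section $\lesssim$ means $\ll$ up to a factor $(\tm\tn X)^\ep$, and up to a further factor $R^\ep$ when $R$ occurs.

There are finitely many $f$ with $0<\mu_f\le\frac12$. For them $\cJ_f(u)\ll u^{-1/2}$ for all $u>0$, and Theorem~\ref{mean} gives
\begin{equation}\label{small}
a_f(m)a_f(n)\lesssim Y^{\frac12},\qquad\text{and}\qquad a_f(m)a_f(n)\lesssim\lambda_m\lambda_n\le A\quad\text{if }f\in L^\circ_\kappa .
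\end{equation}

\subsection{The main terms}
We claim that for all $X\ge1$ the two main terms of Theorem~\ref{main} add up to
\begin{equation}\label{MT}
i^\kappa\sum_{0<\mu_f\le\frac12}\overline{a_f(m)}a_f(n)\int_0^X\cJ_f\Big(\frac Yx\Big)\frac{dx}x,
\end{equation}
with an error $\lesssim A$. The theta series contribute exactly $\Theta(m,n;X)$. By the theorem of Serre and Stark \cite{SS}, every holomorphic form of weight $\frac12$ is a combination of theta series. So other forms with $\mu_f=\frac12$ occur only for $\kappa=\frac32$. Then $\cJ_f=J_{1/2}$, the integral is $O(1)$, and \eqref{small} applies.

If $0<\mu=\mu_f<\frac12$, the power series of $J_{\pm\mu}$ gives
\[
\int_0^X\cJ_f\Big(\frac Yx\Big)\frac{dx}x=\frac{\cos\frac\pi2(\kappa-\mu)\,\Gamma(\mu)}{\pi\mu}\Big(\frac{2X}Y\Big)^\mu+O(1).
\]
This is also true for $X\le Y$, when both sides are bounded. The $O(1)$ is acceptable by \eqref{small}. Put $s=\frac{1+\mu}2$. The reflection formula gives $\Gamma(1-s+\frac\kappa2)\cos\frac\pi2(\kappa-\mu)=\pi/\Gamma(s-\frac\kappa2)$. So the first term contributes $\tau_j(m,n)X^{2s-1}/(2s-1)$, with $\tau_j$ as in \eqref{tau} for the weight $\kappa$.

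For $k=-\frac12$, the normalized lowering operator is an isometry between the eigenspaces of weights $\frac32$ and $-\frac12$, and it multiplies $\rho_j(n)$ by $-(\frac1{16}+r_j^2)^{1/2}$ \cite[\S5.2]{S2}. Since $\frac1{16}+r_j^2=-(s-\frac14)(s-\frac34)$, the value of \eqref{tau} is the same in both weights. This proves the claim.

\subsection{Smoothing}
If $X\le4X_0$, then the sum of Kloosterman sums is $\lesssim A$ by Definition~\ref{def}(2), and \eqref{MT} is $\lesssim X^{1/2}\ll A$ by \eqref{small}. So assume that $X>4X_0$, and take $\phi$ as in \eqref{phi}. By Definition~\ref{def}(2),
\[
\sum_{N\mid c\le X}\frac{S(m,n,c,\nu)}c-\sum_{N\mid c}\frac{S(m,n,c,\nu)}c\,\phi\Big(\frac Yc\Big)\lesssim A+X^{\frac16}.
\]
We apply Theorem~\ref{trace} to the second sum. For $0<\mu_f\le\frac12$ we have
\[
\phi^*(f)=\int_0^X\cJ_f\Big(\frac Yx\Big)\frac{dx}x+O\Big(Y^{-\frac12}\big(X_0^{\frac12}+X^{\frac16}\big)\Big).
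\]
By \eqref{small} these forms give \eqref{MT} with an error $\lesssim A+X^{1/6}$. It remains to bound the rest of the spectrum.

\subsection{Contribution from holomorphic forms}
By Lemma~\ref{transform}(1), Cauchy's inequality and \eqref{mean2}, the forms with $R/2<\mu_f\le R$ contribute
\[
\lesssim\frac{\sqrt{\cH_m(R)\cH_n(R)}}R\lesssim R+(t_m+t_n)^{\frac5{24}}R^{\frac16}+(t_mt_n)^{\frac5{24}}.
\]
The transform decays exponentially beyond $3Y/X_0$. So the total is
\[
\lesssim\frac Y{A^2}+(t_m+t_n)^{\frac5{24}}\Big(\frac Y{A^2}\Big)^{\frac16}+(t_mt_n)^{\frac5{24}}\ll A,
\]
because $A^3\gg Y$ and $A^{4/3}\gg(t_m+t_n)^{5/24}Y^{1/6}$.

\subsection{Contribution from Maass forms and Eisenstein series}
We have $\min(\tn^{1/4},v_n^{7/64}R)\le\tn^{1/8}v_n^{7/128}R^{1/2}\ll\tn^{1/6}R^{1/2}$. Hence Theorem~\ref{mean} gives both
\[
\sqrt{\cM_n^\circ(R)}\lesssim R+\tn^{\frac16}R^{\frac12}+\lambda_nR^{\frac16}\qquad\text{and}\qquad\sqrt{\cM_n^\circ(R)}\lesssim\lambda_nR .
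\]
If the last term of the first bound dominates for one of $m,n$, we use the second bound for the other. Otherwise we use the first bound for both. In either case
\[
\sqrt{\cM_m^\circ(R)\cM_n^\circ(R)}\lesssim R^2+(\tm\tn)^{\frac16}R^{\frac32}+\lambda_m\lambda_nR^{\frac76}\ll R^2+AR^{\frac32}.
\]
By Lemma~\ref{transform}(2), the forms with $\mu_f\in i\R$ contribute
\[
\lesssim\sum_{R=2^j,\ j\ge0}\big(R^{\frac12}+A\big)R^\ep\min\Big(1,\frac{X^{1/3}}R\Big)\lesssim X^{\frac16}+A .
\]
This completes the proof of Theorem~\ref{main}.\qed

\begin{proof}[Proof of Corollary~\ref{false}]
Take $m=n$ and $X=Y=4\pi\tn$. Since $t_n=1$, the error term in Theorem~\ref{main} is $O(\tn^{1/3+\ep})$. Put $C=\sum_F|c_F(n)|^2$.

Let $k=\frac12$. Then $\eta\in\mathscr T$ has $n$-th coefficient $\pm1$, so $C\gg1$. Formula \eqref{tau} gives $\sum_{r_j=i/4}\tau_j(n,n)=\sqrt{2i}\,C/\pi$. Comparing with \eqref{Theta}, we get
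\[
E(n,n;Y)=-\frac{\sqrt{2i}}\pi\,C\,Y^{\frac12}\int_0^1\Big(1-\cos\frac1x\Big)\frac{dx}{\sqrt x}+O\big(\tn^{\frac13+\ep}\big),
\]
and the integral is positive. The multiplier $\nu_\eta$ has no eigenvalue in $(\frac3{16},\frac14)$ \cite[\S5]{AA}, so this disproves the conjecture.

Let $k=-\frac12$. Then $\eta(8z)^3\in\mathscr T$ has $n$-th coefficient $\pm w$, so $C\gg\tn$. In this weight the eigenforms with $r_j=\frac i4$ have no coefficients of positive index, so their $\tau_j(n,n)$ vanish. Hence
\[
E(n,n;Y)=\frac{i^{3/2}\,C}{2\sqrt{\pi Y}}\int_1^\infty J_{\frac12}(u)\frac{du}u+O\big(\tn^{\frac13+\ep}\big).
\]
The integral over $(0,\infty)$ equals $2$, and the one over $(0,1)$ is at most $2\sqrt{2/\pi}<2$. So the first term is $\gg\tn^{1/2}$ in modulus.
\end{proof}

\begin{thebibliography}{BHM}

\bibitem[AA]{AA} S. Ahlgren and N. Andersen, \emph{Kloosterman sums and Maass cusp forms of half integral weight for the modular group}, Int. Math. Res. Not. (2018), 492--570.

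\bibitem[AhD]{AhD} S. Ahlgren and A. Dunn, \emph{Maass forms and the mock theta function $f(q)$}, Math. Ann. 374 (2019), 1681--1718.

\bibitem[AD]{AD} N. Andersen and W. Duke, \emph{Modular invariants for real quadratic fields and Kloosterman sums}, Algebra Number Theory 14 (2020), 1537--1575.

\bibitem[AW]{AW} N. Andersen and H. Wu, \emph{Hybrid subconvexity and the partition function}, arXiv:2204.14196.

\bibitem[BHM]{BHM} V. Blomer, G. Harcos and P. Michel, \emph{A Burgess-like subconvex bound for twisted $L$-functions}, Forum Math. 19 (2007), 61--105.

\bibitem[CHH]{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988), 97--110.

\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem[DI]{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982), 219--288.

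\bibitem[Du]{Du} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. 92 (1988), 73--90.

\bibitem[GI]{GI} W. T. Gan and A. Ichino, \emph{The Shimura--Waldspurger correspondence for $\mathrm{Mp}_{2n}$}, Ann. of Math. 188 (2018), 965--1016.

\bibitem[GS]{GS} D. Goldfeld and P. Sarnak, \emph{Sums of Kloosterman sums}, Invent. Math. 71 (1983), 243--250.

\bibitem[GM]{GM} L. Grimmelt and J. Merikoski, \emph{Weighted averages of $\SL_2(\R)$ automorphic kernel, Part I: non-oscillatory functions}, arXiv:2505.00489.

\bibitem[Iw]{Iw} H. Iwaniec, \emph{Fourier coefficients of modular forms of half-integral weight}, Invent. Math. 87 (1987), 385--401.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem[KS]{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc. 16 (2003), 139--183.

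\bibitem[La]{La} L. J. Landau, \emph{Bessel functions: monotonicity and bounds}, J. London Math. Soc. 61 (2000), 197--215.

\bibitem[Pa]{Pa} A. Pascadi, \emph{Sums of Kloosterman fractions and applications}, arXiv:2611.34917.

\bibitem[Pr]{Pr} N. V. Proskurin, \emph{On general Kloosterman sums}, J. Math. Sci. 129 (2005), 3874--3889.

\bibitem[ST]{ST} P. Sarnak and J. Tsimerman, \emph{On Linnik and Selberg's conjecture about sums of Kloosterman sums}, in Algebra, arithmetic, and geometry, Vol. II, Progr. Math. 270, Birkh\"auser, 2009, 619--635.

\bibitem[SS]{SS} J.-P. Serre and H. M. Stark, \emph{Modular forms of weight $1/2$}, Lecture Notes in Math. 627, Springer, 1977, 27--67.

\bibitem[Sh]{Sh} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. 97 (1973), 440--481.

\bibitem[S1]{S1} Q. Sun, \emph{Uniform bounds for Kloosterman sums of half-integral weight with applications}, arXiv:2305.19651.

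\bibitem[S2]{S2} Q. Sun, \emph{Uniform bounds for Kloosterman sums of half-integral weight, same-sign case}, arXiv:2309.05233.

\bibitem[W1]{W1} J.-L. Waldspurger, \emph{Correspondance de Shimura}, J. Math. Pures Appl. 59 (1980), 1--132.

\bibitem[W2]{W2} J.-L. Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. 3 (1991), 219--307.

\end{thebibliography}

\end{document}
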